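\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}[theorem]{Claim}

\title{Subspace Packings beyond Lifted MRD Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A covering Grassmannian code is a set of $k$-subspaces of $\F_q^n$ in which any $\alpha$ members span a subspace of dimension at least $k+\delta$. These codes are the duals of subspace packings. For $n>2k$ and $\alpha\ge3$, the general lower bounds on their size come from lifted MRD codes and from random choice.

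We replace the linear parity checks of an MRD code by nonlinear ones. This improves the linkage bound of Etzion, Kurz, Otal, and \"Ozbudak by a power of $q$ for all $n>2k$, $\alpha\ge3$, and $\delta\ge2$. It gives the order of the packing bound once $\alpha$ exceeds a threshold independent of $q$. For $\alpha=3$ we obtain explicit codes which beat the probabilistic bound by a factor as large as $q^{\Omega(n^2)}$, and for even $\delta$ we raise the exponential growth rate in $n$ from $k-\frac\delta2+\frac12$ to $k-\frac\delta2+\frac23$. We also answer a question of the same authors by constructing $(\ell+1)$-$(3\ell,2\ell,2)_q$ packings with $q^{(1/2+o(1))\ell^2}$ blocks. We show that no such packing has more than $q^{(2\sqrt2-2+o(1))\ell^2}$ blocks, so the packing bound cannot be approached.
\end{abstract}

\maketitle

\section{Introduction}

In network coding, the inner nodes of a network may send combinations of the packets which they receive. Since the work of K\"otter and Kschischang~\cite{KK}, this subject has been a steady source of extremal problems on subspaces. One of them comes from the generalized combination networks, on which vector coding needs smaller alphabets than scalar linear coding~\cite{EW}. Etzion and Zhang~\cite{EZ} described the linear solutions of these networks by the following two objects.

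A $t$-$(n,k,\lambda)_q$ \emph{subspace packing} is a set of $k$-subspaces of $\F_q^n$, its \emph{blocks}, no $\lambda+1$ of which share a $t$-subspace. An $\alpha$-$(n,k,\delta)_q^c$ \emph{covering Grassmannian code} is a set of $k$-subspaces of $\F_q^n$, any $\alpha$ of which span a subspace of dimension at least $k+\delta$. The largest sizes are denoted by $\cA_q(n,k,t;\lambda)$ and $\cB_q(n,k,\delta;\alpha)$. Taking orthogonal complements gives
\[
\cB_q(n,k,\delta;\alpha)=\cA_q(n,n-k,n-k-\delta+1;\alpha-1).
\]
We work mainly with $\cB_q$. Throughout the paper $2\le\delta\le n-k$, and
\[
m=n-k,\qquad r=\delta-1,\qquad \lambda=\alpha-1.
\]

The linkage theorem of Etzion, Kurz, Otal, and \"Ozbudak~\cite[Section~4.1]{EKOO} applies for $\delta\le k$ and $\alpha\le q^k+1$. It starts from unions of lifted maximum rank distance (MRD) codes, which give
\begin{equation}\label{eq:mrd}
\cB_q(n,k,\delta;\alpha)\ge\lambda\,q^{km-r\max\{k,m\}}
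\end{equation}
for $n<k+2\delta$, and it reaches larger $n$ by a recursion. Liu et al.~\cite{LWPWS} extended \eqref{eq:mrd} to all $n$. For fixed $\alpha$, iterating the recursion does not give a larger power of $q$. The packing bound~\cite{EZ,EKOO} reads
\begin{equation}\label{eq:pack}
\cB_q(n,k,\delta;\alpha)\le\lambda\gb{n}{m-r}\Big/\gb{m}{m-r}<4\lambda\,q^{km-rk}.
\end{equation}
So \eqref{eq:mrd} has the right order for $n\le2k$. It is also well known to have the right order for $\alpha=2$.

For the other parameters, the Lov\'asz Local Lemma gives~\cite{LWPWS}
\begin{equation}\label{eq:prob}
\cB_q(n,k,\delta;\alpha)\ge c_\alpha\,q^{(m-r)(k-r/\lambda)}\qquad(\delta\le\lambda k),
\end{equation}
where $c_\alpha>0$ depends only on $\alpha$. Qian, Wang, Xie, and Ge~\cite{QWXG} studied the limit $n\to\infty$. They proved the bounds $\Omega(q^{(k-r/\lambda)n})$ and $O(q^{(k-\lfloor r/\lambda\rfloor)n})$, and gained a factor $n^{1/\lambda}$ in the lower bound when $\gcd(r,\lambda)=1$. The extreme case $\delta=\lambda k$ was considered recently in~\cite{ZF}.

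The gap between these bounds is singled out in~\cite[Section~5]{EKOO}, with $\cA_q(3\ell,2\ell,\ell+1;2)$ as the test case. Here the exponents of $q$ in \eqref{eq:mrd}, \eqref{eq:prob}, and \eqref{eq:pack} are $2\ell$, $(\ell+1)^2/2$, and $\ell(\ell+1)$. A construction which comes close to the quadratic exponents is posed there as one of the most important open problems.

Our aim is to improve \eqref{eq:mrd} wherever it is not already of the right order, and to find out how far it can be improved. We obtain three results.

First, for $n>2k$ and $\alpha\ge3$ the bound \eqref{eq:mrd} can always be raised by a factor of order $q^{r}$. The order of \eqref{eq:pack} is attained once $\alpha$ exceeds an explicit threshold which does not depend on $q$ (Theorem~\ref{thm:main}).

Second, for $\alpha=3$ we give an explicit construction and a new upper bound (Theorems~\ref{thm:conic} and~\ref{thm:upper}). In the test case they yield, for $\ell\ge2$,
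\begin{equation}\label{eq:test}
(4\ell)^{-\ell/2}q^{\ell(\lfloor\ell/2\rfloor+2)}\le\cA_q(3\ell,2\ell,\ell+1;2)\le(16\ell+8)\,q^{(2\sqrt2-2)\ell^2+4\ell}.
\end{equation}
Since $2\sqrt2-2<0.829$, the threshold in the first result cannot be dropped. For $n=3k$ and $r\sim\rho k$, where $0<\rho<2$ and $\rho\ne1$, the construction beats \eqref{eq:prob} by a factor $q^{\Omega(k^2)}$.

Third, for $\alpha=3$ and even $\delta$ we improve the lower bound of~\cite{QWXG} by a factor exponential in $n$ (Theorem~\ref{thm:caps}). The growth rate turns out to be governed by caps.

Section~\ref{sec:basic} collects the basic tools, and Section~\ref{sec:upper} contains the upper bounds. The three constructions are given in Section~\ref{sec:constr}, and they are compared with the upper bounds in Subsection~\ref{sub:combine}. Section~\ref{sec:concl} lists what remains open. The appendix has a numerical example.

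\section{Basic Definitions and Constructions}\label{sec:basic}

The product formula for Gaussian coefficients and $\prod_{i\ge1}(1-2^{-i})^{-1}<4$ give
\begin{equation}\label{eq:gauss}
q^{j(a-e)}\le\gb aj\Big/\gb ej<4q^{j(a-e)}\qquad(0\le j\le e\le a).
\end{equation}
If $\gamma_1,\dots,\gamma_\rho\in\F_{q^b}$ are linearly independent over $\F_q$, and $j$ runs over $\rho$ consecutive non-negative integers, then the \emph{Moore matrix} $(\gamma_l^{q^j})$ is invertible.

For a subspace $R$ of row vectors, let $M(R)$ be the space of matrices, with a given number of rows, whose rows all lie in $R$. An \emph{$r$-flat} is a coset of $M(R)$ with $\dim R=r$. All our codes are obtained from the following lemma.

\begin{lemma}\label{lem:lift}
Let $k'\ge k$ and $m'\ge m$. If $\cD\subseteq\F_q^{k'\times m'}$ meets every $r$-flat in at most $\lambda$ matrices, then $\cB_q(n,k,\delta;\alpha)\ge|\cD|\,q^{km-k'm'}$.
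\end{lemma}

\begin{proof}
The matrices which vanish outside the upper left $k\times m$ corner form a subgroup. One of its cosets contains at least $|\cD|q^{km-k'm'}$ members of $\cD$. After a translation these form a set of $k\times m$ matrices with the same property. Replace each matrix $X$ by the row space of $(I_k\,|\,X)$. The subspaces obtained from distinct $X_0,\dots,X_\lambda$ span a space of dimension $k+\dim R$, where $R$ is spanned by the rows of all $X_i-X_0$. The $X_i$ do not lie in one $r$-flat, so $\dim R\ge\delta$.
\end{proof}

A \emph{cap} in $\F_q^v$ is a set with no three distinct points on an affine line. Let $\theta_q$ be the supremum of $\frac1v\log_q|\cK|$ over all $v\ge1$ and all caps $\cK\subseteq\F_q^v$. The graph of an anisotropic binary quadratic form is a cap with $q^2$ points in $\F_q^3$, so $\theta_q\ge\frac23$ for every $q$. By the theorem of Ellenberg and Gijswijt~\cite{EG}, $\theta_q<1$ for $q>2$.

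\section{Upper Bounds on the Size of Subspace Packings}\label{sec:upper}

In this section $\alpha=3$. The first argument is of Elias--Bassalygo type. In a large code some codeword has many close neighbours, and modulo that codeword these neighbours form a constant-dimension code.

\begin{theorem}\label{thm:upper}
For every integer $0\le d\le\min\{k,r\}$ we have
\[
\cB_q(n,k,\delta;3)\le\frac{\gb n{k-d}}{\gb k{k-d}}\left(2+\sum_{r/2<e\le d}q^{-e(k-d)}\,\frac{\gb m{2e-r}}{\gb e{2e-r}}\right).
\]
\end{theorem}

\begin{proof}
Let $\cC$ be a non-empty code and put $h=k-d$. For an $h$-subspace $W$, let $n_W$ be the number of codewords which contain $W$. Then
\[
\sum_Wn_W=|\cC|\gb kh,\qquad\sum_Wn_W^2=\sum_{U,U'\in\cC}\gb{\dim(U\cap U')}h.
\]
By the Cauchy--Schwarz inequality, some $U\in\cC$ satisfies
\[
|\cC|\,\gb kh\Big/\gb nh\le\sum_{U'\in\cC}\gb{\dim(U\cap U')}h\Big/\gb kh.
\]
For $U'\in\cC$ let $e=k-\dim(U\cap U')$. This is the dimension of the image of $U'$ in $\F_q^n/U\cong\F_q^m$. The term of $U'$ vanishes for $e>d$, and by \eqref{eq:gauss} it is at most $q^{-eh}$ for $e\le d$.

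The images of two distinct codewords other than $U$ span a space of dimension at least $r+1$. Hence at most one $U'\ne U$ has $e\le r/2$, and together with $U$ it contributes at most $2$. For $r/2<e\le d$, no $(2e-r)$-subspace lies in the images of two codewords with this value of $e$. So there are at most $\gb m{2e-r}/\gb e{2e-r}$ such codewords.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $n=3k$. For every integer $0\le d\le\min\{k,r\}$ we have
\[
\cB_q(3k,k,\delta;3)\le(16k+8)\,q^{\max\{2k(k-d),\,(2k-d)(k+d-r)\}}.
\]
In particular,
\[
\cB_q(3k,k,\delta;3)\le(16k+8)\,q^{k\left(\sqrt{8k^2+(k-r)^2}-k-r+2\right)}.
\]
\end{corollary}

\begin{proof}
Put $f(e)=(2e-r)(2k-e)-e(k-d)$. By \eqref{eq:gauss}, the bound of Theorem~\ref{thm:upper} is at most $q^{2k(k-d)}\bigl(8+16\sum_eq^{f(e)}\bigr)$, and the sum has at most $k$ terms. The function $f(e)/e=3k+r+d-2e-2kr/e$ increases for $0<e\le\sqrt{kr}$, and $d\le\sqrt{kr}$. Therefore $f(e)\le\max\{0,f(d)\}$. Since $2k(k-d)+f(d)=(2k-d)(k+d-r)$, the first bound follows.

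We have $f(d)=-p(d)$ for $p(x)=x^2-(3k+r)x+2kr$. The smaller root of $p$ is
\[
d_0=\tfrac12\Bigl(3k+r-\sqrt{8k^2+(k-r)^2}\Bigr).
\]
As $p(0)>0$, $p(k)<0$, and $p(r)<0$, it satisfies $0<d_0<\min\{k,r\}$. For $d=\lfloor d_0\rfloor$ we get $f(d)\le0$ and $k-d<k-d_0+1$, which gives the second bound.
\end{proof}

For large $n$ and even $\delta$, the usual Johnson argument leads to caps.

\begin{proposition}\label{prop:caps}
Let $\delta\le2k$ be even and $h=k-\delta/2$. Then $\cB_q(n,k,\delta;3)\le4q^{hm+\theta_q(n-h)}$.
\end{proposition}

\begin{proof}
By averaging and \eqref{eq:gauss}, some $h$-subspace $W$ lies in at least $|\cC|/(4q^{hm})$ members of a code $\cC$. Modulo $W$ these members have dimension $\delta/2$, and any three of them span a space of dimension $3\delta/2$. If there are at least three, one nonzero vector from each of them gives a cap in $\F_q^{n-h}$. Any two points also form a cap. So their number is at most $q^{\theta_q(n-h)}$.
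\end{proof}

\section{Constructions for Subspace Packings}\label{sec:constructions}\label{sec:constr}

In this section $F=\F_{q^b}$. The Gabidulin codes~\cite{Del,Gab} are the MRD codes whose parity-check matrix is a Moore matrix over $F$. Each of our constructions imposes nonlinear conditions on the syndromes of an MRD code.

\subsection{A nonlinear variant of the lifted MRD construction}

For an integer $b\ge k$ define
\[
u=\lceil m/b\rceil-1,\qquad w=\min\bigl\{r,\max\{m-b,0\}\bigr\},\qquad\Lambda_b=\prod_{j=1}^w(uj+1).
\]

\begin{theorem}\label{thm:main}
Let $b\ge k$ and $2\le\alpha\le q^{rb}+1$. Then
\[
\cB_q(n,k,\delta;\alpha)\ge\left\lfloor\frac{\alpha-1}{\Lambda_b}\right\rfloor q^{km-rb}.
\]
\end{theorem}

For $b=\max\{k,m\}$ we have $\Lambda_b=1$, and we recover \eqref{eq:mrd}. If $m>k$, then every unit by which $b$ is lowered gains a factor $q^r$, until $b=k$ gives the exponent of the packing bound.

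The use of sums of powers with different exponents, and the count of solutions by leading terms, are due to Dvir and Lovett~\cite{DL}. For $q^k>m$, their theorem over $\F_{q^k}$ already yields the order of the packing bound when $\lambda\ge m^r$. The new point is that Moore matrices allow $b$ coordinates to share one exponent. Gabidulin codes were combined with evasive sets in a different way, for list decoding, in~\cite{GW}.

\subsubsection*{Proof of Theorem~\ref{thm:main}}
Read the columns of a $b\times m$ matrix as elements of $F$. This identifies $\F_q^{b\times m}$ with $F^m$. An $r$-flat becomes a coset of the $F$-span of an $r$-subspace $R$ of $\F_q^m$.

\begin{construction}\label{con:main}
Partition $\{1,\dots,m\}$ into sets $I_0,\dots,I_u$ of size at most $b$, with $|I_0|=\min\{m,b\}$. Choose $g_1,\dots,g_m\in F$ such that, for each $a$, the $g_i$ with $i\in I_a$ are linearly independent over $\F_q$. For $c\in F^m$ and $1\le j\le r$ put
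\[
x_{a,j}=\sum_{i\in I_a}c_ig_i^{q^j},\qquad e_j=\max\{w+1-j,0\},\qquad\Phi_j(c)=\sum_{a=0}^ux_{a,j}^{\,1+ae_j}.
\]
Let $\cD$ be the union of the $\lfloor\lambda/\Lambda_b\rfloor$ largest fibres of $\Phi=(\Phi_1,\dots,\Phi_r)\colon F^m\to F^r$.
\end{construction}

We have $|\cD|\ge\lfloor\lambda/\Lambda_b\rfloor q^{b(m-r)}$. By Lemma~\ref{lem:lift}, it remains to prove the following.

\begin{claim}
A fibre of $\Phi$ meets an $r$-flat in at most $\Lambda_b$ points.
\end{claim}

\begin{proof}
We first choose coordinates on the flat. Let $R_a$ consist of the vectors of $R$ which are supported on $I_0\cup\dots\cup I_a$, and let $R_{-1}=0$. Put $\sigma_a=r-\dim R_{a-1}$. Then
\[
r=\sigma_0\ge\sigma_1\ge\dots\ge\sigma_{u+1}=0,\qquad\sigma_1\le\min\{r,m-|I_0|\}=w.
\]
For $1\le j\le r$, define $a(j)$ by $\sigma_{a(j)+1}<j\le\sigma_{a(j)}$, and put $y_j=x_{a(j),j}$.

For each $a$, choose vectors $v_{a,l}\in R_a$, $1\le l\le\sigma_a-\sigma_{a+1}$, which form a basis modulo $R_{a-1}$. Their restrictions to $I_a$ are independent. Hence, for fixed $a$, the elements $\gamma_{a,l}=\sum_{i\in I_a}(v_{a,l})_ig_i$ are independent over $\F_q$. Write the points of the flat as $c^0+\sum z_{a,l}v_{a,l}$ with $z_{a,l}\in F$. Then
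\[
x_{a,j}=\sum_lz_{a,l}\gamma_{a,l}^{q^j}+(\text{an affine function of the }z_{a',l}\text{ with }a'>a).
\]
The Moore matrix $(\gamma_{a,l}^{q^j})$ with $\sigma_{a+1}<j\le\sigma_a$ is invertible. By downward induction on $a$, the functions $y_1,\dots,y_{\sigma_a}$ arise from the $z_{a',l}$ with $a'\ge a$ by an invertible affine substitution. So $y_1,\dots,y_r$ are coordinates on the flat, and every $x_{a,j}$ is an affine function of $y_1,\dots,y_{\sigma_a}$.

Next we choose weights. For $1\le a\le u$ put $\tau_a=w-\sigma_a+\frac12>0$. Then $e_j>\tau_a$ if $a\le a(j)$, and $e_j<\tau_a$ if $a>a(j)$. Define
\[
\omega_0=1,\qquad\omega_a=\omega_{a-1}\,\frac{1+(a-1)\tau_a}{1+a\tau_a},
\]
and give $y_j$ the weight $\omega_{a(j)}$. The $\omega_a$ are positive and decreasing, so $x_{a,j}$ has weighted degree at most $\omega_a$.

The function $e\mapsto(1+ae)/(1+(a-1)e)$ is strictly increasing for $e\ge0$. Therefore, for fixed $j$, the sequence $(1+ae_j)\omega_a$ increases strictly up to $a=a(j)$ and decreases strictly afterwards. It follows that on the flat
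\[
\Phi_j=y_j^{d_j}+(\text{terms of smaller weight}),\qquad d_j=1+a(j)e_j.
\]
On the intersection of the flat with a fibre, $y_j^{d_j}$ thus agrees with a polynomial of smaller weighted degree. Only finitely many monomials lie below any given weight. So every $F$-valued function on this intersection is a linear combination of the monomials $\prod_jy_j^{i_j}$ with $i_j<d_j$ for all $j$. Hence the intersection has at most $\prod_jd_j\le\Lambda_b$ points.
\end{proof}

\subsection{An explicit construction from conics}

For $\alpha=3$, Theorem~\ref{thm:main} lowers $b$ only by one in general. When $n$ is near $3k$, much more can be gained.

\begin{theorem}\label{thm:conic}
Let $\delta\le2k$ and $b=\max\{k,\lceil m/2\rceil\}$. Put $\mu=\lfloor r/2\rfloor$, $\nu=\min\{r,k\}$, and $L=\nu-\mu$. Then
\[
\cB_q(n,k,\delta;3)\ge(8L)^{-L}\,q^{km-b(\mu+\nu)}.
\]
\end{theorem}

\subsubsection*{Proof of Theorem~\ref{thm:conic}}
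Identify $\F_q^{2b}$ with $F^2$, so that a $k\times2b$ matrix $X$ has rows $x_1,\dots,x_k\in F^2$. Fix $\beta_1,\dots,\beta_k\in F$ which are independent over $\F_q$, and define the syndromes
\[
S_j(X)=\sum_{l=1}^k\beta_l^{q^j}x_l\in F^2\qquad(0\le j<k).
\]
By the invertibility of the Moore matrix, $X\mapsto(S_0(X),\dots,S_{k-1}(X))$ is a bijection onto $(F^2)^k$. The next lemma is related to the syndrome decoding of interleaved Gabidulin codes~\cite{LO}.

\begin{lemma}\label{lem:flag}
For each $\F_q$-subspace $R\subseteq F^2$ of dimension $r$ there is an $F$-subspace $E\subseteq F^2$ of dimension at most one with the following property. If $0\ne X\in M(R)$ and $j$ is the least index with $S_j(X)\ne0$, then $j<\nu$, and $j\ge\mu$ implies $S_j(X)\in E$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_r$ be a basis of $R$. For $z\in F^r$ and $j\ge0$ put $T_j(z)=\sum_iz_i^{q^j}v_i$. Expanding the rows of $X\in M(R)$ in this basis gives a vector $z$ such that $S_j(X)=T_j(z)$ for all $j<k$.

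Let $K_j$ be the common kernel of $T_0,\dots,T_{j-1}$, with $K_0=F^r$, and let $E_j=T_j(K_j)$. The maps $T_j$ are semilinear, so these are $F$-subspaces and $\dim E_j=\dim K_j-\dim K_{j+1}$. Thus $\sum_j\dim E_j\le r$.

If $z\in K_{j+1}$, then $z'=(z_1^q,\dots,z_r^q)$ lies in $K_j$ and $T_{j+1}(z)=T_j(z')$. Hence $E_0\supseteq E_1\supseteq\cdots$, and so $(j+1)\dim E_j\le r$. This gives $\dim E_\mu\le1$ and $E_r=0$. The first nonzero syndrome $S_j(X)$ lies in $E_j$, so we may take $E=E_\mu$.
\end{proof}

We need $L$ large pieces of conics which have no secant direction in common. Note that $1\le L\le k<|F|$.

\begin{lemma}\label{lem:sum}
There are $A\subseteq F$ with $|A|\ge|F|/(8L)$ and $t_\mu,\dots,t_{\nu-1}\in F$ such that the sets $A+A+t_j$ are pairwise disjoint.
\end{lemma}

\begin{proof}
View $F$ as a space of vectors over its prime field $\F_p$. Choose $e$ with $p^e\le L<p^{e+1}$, and put $L'=\lceil L/p^e\rceil\le p$ and $s=\lfloor p/L'\rfloor$. Let $A$ consist of the vectors whose first $e$ coordinates vanish and whose next coordinate lies in $\{0,\dots,\lceil s/2\rceil-1\}$. On $A+A$ this coordinate lies in $\{0,\dots,s-1\}$. So the $p^eL'\ge L$ vectors $(y_1,\dots,y_e,is,0,\dots,0)$ with $0\le i<L'$ give disjoint translates of $A+A$. Finally, $|A|/|F|\ge s/(2p^{e+1})\ge1/(4L'p^e)\ge1/(8L)$.
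\end{proof}

\begin{construction}\label{con:conic}
Let $\cD$ be the set of all $k\times2b$ matrices $X$ such that
\begin{align*}
S_j(X)&=0&&\text{for }0\le j<\mu,\\
S_j(X)&\in\{(a,a^2+t_ja):a\in A\}&&\text{for }\mu\le j<\nu.
\end{align*}
\end{construction}

The syndromes with $j\ge\nu$ are free. Hence $|\cD|=|A|^Lq^{2b(k-\nu)}\ge(8L)^{-L}q^{2bk-b(\mu+\nu)}$, and the theorem follows from Lemma~\ref{lem:lift} and the next claim.

\begin{claim}
No $r$-flat contains three members of $\cD$.
\end{claim}

\begin{proof}
Suppose that three members lie in a coset of $M(R)$, and let $E$ be given by Lemma~\ref{lem:flag}. Take any two of them, and let $j$ be the first index at which their syndromes differ. Then $\mu\le j<\nu$. The difference of the $j$-th syndromes lies in $E$ and equals $(a-a')(1,a+a'+t_j)$ with distinct $a,a'\in A$.

So $E$ is spanned by a vector $(1,\xi)$, and $\xi=a+a'+t_j$. By Lemma~\ref{lem:sum}, $\xi$ determines $j$, which is therefore the same for all three pairs. At this index the three members have distinct parameters $a,a',a''$ with $a+a'=a+a''$. This is a contradiction.
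\end{proof}

For $n=3k$ we have $m=2b$, and no averaging is needed in Lemma~\ref{lem:lift}. The codewords are then obtained explicitly, by choosing the syndromes and applying the inverse of a Moore matrix.

\subsection{Linking many blocks with caps}

We now fix $q$, $k$, and $\delta$, and let $n$ grow. For $\alpha=3$ and odd $\delta$ the order of magnitude is known~\cite{QWXG}, so we consider even $\delta$. For $\delta=2k$, the growth rate in the next theorem follows from the classical field reduction of caps.

\begin{theorem}\label{thm:caps}
Let $\delta\le2k$ be even and let $b$ be sufficiently large in terms of $q$ and $k$. If $\cK\subseteq\F_{q^b}^v$ is a cap and $m\ge vb$, then
\[
\cB_q(n,k,\delta;3)\ge\Bigl(|\cK|\,q^{vb(k-\delta/2)}\Bigr)^{\lfloor m/(vb)\rfloor-1}.
\]
\end{theorem}

\subsubsection*{Proof of Theorem~\ref{thm:caps}}
Write $r=2\mu+1$ and $Q=q^b$, so that $\mu+1=\delta/2\le k$. Identify $k\times vb$ matrices over $\F_q$ with elements $c\in F^{k\times v}$. We write $\rk c$ for the dimension of the $\F_q$-span of the rows of $c$. If $\rk c=\rho$, then $c=ZP$, where $Z\in\F_q^{k\times\rho}$ has rank $\rho$ and $P\in F^{\rho\times v}$.

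We use a random parity-check matrix, as in the work on higher order MRD codes~\cite{GXYZ}. It will turn all but one type of forbidden triple into collinear points.

\begin{lemma}\label{lem:H}
For large $b$ there are $H\in F^{\mu\times k}$ and $g\in F^{1\times k}$ with the following properties.
\begin{enumerate}
\item For every $Z\in\F_q^{k\times\rho}$ of rank $\rho$, the matrices $HZ$ and $\binom HgZ$ have full rank over $F$.
\item For every $v$, if $c,c'\in F^{k\times v}$ are independent over $\F_q$, $Hc=Hc'=0$, and $\rk\binom c{c'}\le r$, then $0,gc,gc'$ are three distinct points on an $F$-line.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{pattern} is a pair $Z,Z'\in\F_q^{k\times\rho}$, where $1\le\rho\le r$ and $\binom Z{Z'}$ has rank $\rho$. There are at most $N=2q^{2kr}$ patterns. Call $x\in F^\rho$ \emph{regular} if $Zx$ and $Z'x$ are independent over $\F_q$, and a \emph{solution} if $HZx=HZ'x=0$. Choose $H$ and $g$ uniformly at random, and fix a pattern.

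If $Zx$ and $Z'x$ are independent over $F$, then $x$ is a solution with probability $Q^{-2\mu}$. There are at most $Q^{2\mu+1}$ such vectors. Any other regular $x$ satisfies $Z'x=\gamma Zx\ne0$ with $\gamma\in F\setminus\F_q$, and is a solution with probability $Q^{-\mu}$. The kernels of $Z'-\gamma Z$ and $Z'-\gamma^qZ$ are conjugate and intersect trivially, so they have dimension at most $\mu$. There are thus at most $Q^{\mu+1}$ vectors of this second kind.

Hence the expected number of regular solutions, counted up to scalars and summed over all patterns, is at most $2NQ/(Q-1)\le4N$. With probability at least $\frac12$ this number is at most $8N$. Given such an $H$, the probability that $gZx=0$ for one of these solutions is at most $8N/Q$. Property (1) fails with probability $O_{q,k}(1/Q)$. So for large $b$ we can fix $H$ and $g$ such that (1) holds, there are at most $8N$ regular solutions up to scalars, and each of them has $gZx\ne0$.

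Let $c,c'$ be as in (2). Write $c=ZP$ and $c'=Z'P$ with a pattern $(Z,Z')$. The $F$-span $K$ of the columns of $P$ consists of solutions. Since $c$ and $c'$ are independent over $\F_q$, the non-regular vectors of $K$ lie in $q+1$ proper subspaces. As $Q>q$, there is a regular $x\in K$. If $\dim K\ge2$, then a $2$-subspace of $K$ through $x$ contains at least $Q-q$ regular solutions up to scalars. This is more than $8N$ for large $b$.

Therefore $P=x\xi$ with $0\ne\xi\in F^{1\times v}$, and $gc=(gZx)\xi$, $gc'=(gZ'x)\xi$. The vector $x$ is a regular solution for each of the patterns $(Z,Z')$, $(Z',Z)$, and $(Z-Z',Z')$. So $gZx$ and $gZ'x$ are nonzero and distinct.
\end{proof}

By (1), every nonzero $c$ with $Hc=0$ has $\rk c\ge\mu+1$. The remaining forbidden triples lie on lines over $\F_q$. We exclude them by letting each block of columns determine the syndrome of the next block. This costs no additional redundancy, except in the last block.

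\begin{lemma}\label{lem:phi}
For large $b$ and every $v$ there is a map $\phi\colon F^{k\times v}\to F^{\mu\times v}$, whose entries are quadratic forms over $F$, such that $\phi(c)\ne He$ whenever $c,e\in F^{k\times v}$ satisfy
\[
c\ne0,\qquad Hc=0,\qquad gc=0,\qquad\rk c+\rk e\le r.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:H}(1), such a $c$ has rank $\rho\ge\mu+2$, and for given $\rho$ there are at most $q^{k\rho}Q^{v(\rho-\mu-1)}$ choices for $c$. There are at most $q^{k(r-\rho)}Q^{v(r-\rho)}$ choices for $e$.

Choose the forms uniformly at random. Then $\phi(c)$ is uniform, and $\phi(c)=He$ has probability $Q^{-v\mu}$. Since $r=2\mu+1$, the powers of $Q$ cancel. So for some $\phi$ there are at most $rq^{kr}$ violating pairs $(c,e)$. But a violating pair gives $Q-1$ violating pairs $(\xi c,\xi^2e)$, $\xi\in F^*$. Hence there is none if $Q-1>rq^{kr}$.
\end{proof}

\begin{construction}\label{con:caps}
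Choose $G\in F^{k\times\mu}$ with $HG=I_\mu$. Put $s=\lfloor m/(vb)\rfloor$ and
\[
D=\{x\in F^{k\times v}:Hx=0,\ gx\in\cK\}.
\]
Given $x_1,\dots,x_{s-1}\in D$, let $x_0=x_s=0$ and form the matrix
\[
Y=(y_1\,|\cdots|\,y_s),\qquad y_i=x_i+G\phi(x_{i-1}).
\]
Append zero columns to obtain a $k\times m$ matrix over $\F_q$. Let $\cD$ be the set of these matrices.
\end{construction}

Consider two different sequences, and the first index at which they differ. The corresponding block of the difference of their matrices is nonzero and is annihilated by $H$. So the difference has rank at least $\mu+1$. In particular $|\cD|=|D|^{s-1}$, where $|D|=|\cK|Q^{v(k-\mu-1)}$. The theorem now follows from Lemma~\ref{lem:lift} and the next claim.

\begin{claim}
No $r$-flat contains three members of $\cD$.
\end{claim}

\begin{proof}
Let $Y,Y',Y''\in\cD$ be distinct, and suppose that the rows of $Y'-Y$ and $Y''-Y$ span a space $R$ with $\dim R\le r$. Let $i\le s-1$ be the first index for which $x_i,x_i',x_i''$ are not all equal. The $i$-th blocks of $Y'-Y$ and $Y''-Y$ are $c=x_i'-x_i$ and $c'=x_i''-x_i$. Both are annihilated by $H$.

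\emph{Case A: $c$ and $c'$ are independent over $\F_q$.} By Lemma~\ref{lem:H}(2), the points $gx_i,gx_i',gx_i''$ of $\cK$ are distinct and collinear, a contradiction.

\emph{Case B: $c$ and $c'$ are dependent over $\F_q$.} We may assume that $c\ne0$ and $c'=\gamma c$ with $\gamma\in\F_q$. Put
\[
\Delta=(Y''-Y)-\gamma(Y'-Y).
\]
The rows of $\Delta$ lie in the kernel of the projection of $R$ to the $i$-th block. The image of this projection has dimension $\rk c\ge\mu+1$. Hence $\rk\Delta\le r-\rk c\le\mu$. So $\Delta$ is not a difference of two distinct members of $\cD$, which shows that $\gamma\notin\{0,1\}$.

The points $gx_i$, $gx_i+gc$, and $gx_i+\gamma gc$ all lie in the cap $\cK$, so $gc=0$. Let $e$ be the $(i+1)$-th block of $\Delta$. Since $Hy_{i+1}=\phi(x_i)$, and similarly for $Y'$ and $Y''$, we obtain
\[
He=\phi(x_i+\gamma c)-\gamma\phi(x_i+c)+(\gamma-1)\phi(x_i)=(\gamma^2-\gamma)\phi(c).
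\]
As $\rk c+\rk e\le r$, the pair $\bigl(c,e/(\gamma^2-\gamma)\bigr)$ contradicts Lemma~\ref{lem:phi}.
\end{proof}

\subsection{Orders of magnitude}\label{sub:combine}

We start with general $\alpha$. Take $b=m-j$ and $b=k$ in Theorem~\ref{thm:main}, and compare with \eqref{eq:pack}.

\begin{corollary}\label{cor:order}
Let $n>2k$ and $3\le\alpha\le q^{rk}+1$.
\begin{enumerate}
\item For every integer $1\le j\le\min\{m-k,m/2\}$,
\[
\cB_q(n,k,\delta;\alpha)\ge\left\lfloor\frac{\lambda}{(j+1)!}\right\rfloor q^{rj}\cdot q^{km-rm}.
\]
\item If $\lambda\ge\Lambda_k$, then
\[
\frac{\lambda}{2\Lambda_k}\,q^{k(m-r)}\le\cB_q(n,k,\delta;\alpha)<4\lambda\,q^{k(m-r)}.
\]
\end{enumerate}
\end{corollary}

The value $j=1$ is always admissible. So for $2\le\delta\le k$, the bound \eqref{eq:mrd} has the right order in $q$ if and only if $n\le2k$ or $\alpha=2$. Part (2) determines the order for all $\alpha\ge3$ when $n=2k+1$, for $\alpha>\lceil m/k\rceil$ when $\delta=2$, and for $\alpha>(\min\{r,n-2k\}+1)!$ when $n\le3k$. In all these cases \eqref{eq:prob} is smaller by a factor of order $q^{r(m-r)/\lambda}$.

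Next let $n=3k$ and $\alpha=3$. The exponent of $q$ in Theorem~\ref{thm:conic} exceeds the one in \eqref{eq:prob} by
\[
\tfrac12r(k-r)\quad\text{for }r\le k,\qquad\tfrac12(r-k)(2k-r)\quad\text{for }r\ge k,
\]
and by a further $k/2$ if $r$ is odd. The factor $(8L)^{-L}$ is $q^{-O(k\log k)}$. Together with Corollary~\ref{cor:upper}, this gives the following.

\begin{corollary}\label{cor:3k}
Let $0<\rho<2$, $k\to\infty$, and $\delta\sim\rho k$. Then, uniformly in $q$,
\[
2-\frac\rho2-\min\{\rho,1\}-o(1)\le\frac{\log_q\cB_q(3k,k,\delta;3)}{k^2}\le\sqrt{8+(1-\rho)^2}-1-\rho+o(1).
\]
\end{corollary}

The previous bounds were $(2-\rho)^2/2$ and $2-\rho$. The new lower bound is strictly better for every $\rho\ne1$, and the new upper bound is strictly better for every $\rho$.

For $k=\delta=\ell$ we have $\cB_q(3\ell,\ell,\ell;3)=\cA_q(3\ell,2\ell,\ell+1;2)$, $r=\ell-1$, and $L=\lfloor\ell/2\rfloor$. Theorem~\ref{thm:conic} and Corollary~\ref{cor:upper} then give \eqref{eq:test}. The exponent $\ell(\lfloor\ell/2\rfloor+2)$ of the explicit construction is larger than the probabilistic exponent $(\ell+1)^2/2$ for every $\ell\ge2$.

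For $\delta=4$ and $k\ge3$, the choice $d=2$ in Corollary~\ref{cor:upper} nearly closes the gap:
\[
2^{-8}q^{2k^2-4k}\le\cB_q(3k,k,4;3)\le(16k+8)\,q^{2k^2-4k+2}.
\]
The previous exponents were $2k^2-6k+\frac92$ and $2k^2-3k$.

Finally, we combine Theorem~\ref{thm:caps} with Proposition~\ref{prop:caps}.

\begin{corollary}\label{cor:rate}
Fix $q$, $k$, and an even $\delta\le2k$, and put $\eta_n=\frac1n\log_q\cB_q(n,k,\delta;3)-(k-\frac\delta2)$. For all sufficiently large $b$,
\[
\frac23\le\theta_{q^b}\le\liminf_{n\to\infty}\eta_n\le\limsup_{n\to\infty}\eta_n\le\theta_q.
\]
\end{corollary}

The bounds of~\cite{QWXG} correspond to $\frac12$ and $1$. The first is improved for all $q$, and the second for all $q>2$. Any further improvement of the constant $\frac23$ implies caps over $\F_q$ with the improved exponent. Conversely, better caps over large extension fields of $\F_q$ give better codes.

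\section{Conclusion and Problems for Future Research}\label{sec:concl}

For $n>2k$ and $\alpha\ge3$, lifted MRD codes never have the right order in $q$. The packing bound has the right order when $\alpha>\Lambda_k$, but for $\alpha=3$ it can be too large by a factor $q^{\Omega(n^2)}$. For $\alpha=3$ the probabilistic exponent is not the true one either, whether $n=3k$ and $\rho\ne1$ in Corollary~\ref{cor:3k}, or $n\to\infty$ and $\delta$ is even.

We have not determined $\cB_q(n,k,\delta;\alpha)$ in the whole range. The main open problem is the coefficient of $\ell^2$ in $\log_q\cA_q(3\ell,2\ell,\ell+1;2)$, which lies between $\frac12$ and $2\sqrt2-2$. At this point our construction matches the probabilistic coefficient and gains only in lower order terms. We also do not know whether $\Lambda_k$ can be replaced by a polynomial in $n$. Finally, for small $\alpha\ge4$ and $n$ much larger than $k$, our constructions do not in general beat \eqref{eq:prob}. An extension of Theorem~\ref{thm:caps} to these parameters would be of interest.

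\section*{Appendix: Tables}

The table lists the exponent of $q$, as $q\to\infty$, in the bounds on $\cB_q(30,10,\delta;3)=\cA_q(30,20,21-\delta;2)$. The last column is the test case \eqref{eq:test} with $\ell=10$.

\begin{center}
\small
\begin{tabular}{|l|rrrrrrrrr|}
\hline
$\delta$&2&3&4&5&6&7&8&9&10\\
\hline
lower, \eqref{eq:mrd}&180&160&140&120&100&80&60&40&20\\
lower, \eqref{eq:prob}&180.5&162&144.5&128&112.5&98&84.5&72&60.5\\
lower, Theorem~\ref{thm:conic}&190&170&160&140&130&110&100&80&70\\
\hline
upper, Corollary~\ref{cor:upper}&190&180&162&153&140&128&120&105&98\\
upper, \eqref{eq:pack}&190&180&170&160&150&140&130&120&110\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{Del} P.~Delsarte, Bilinear forms over a finite field, with applications to coding theory, \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{DL} Z.~Dvir and S.~Lovett, Subspace evasive sets, \emph{Proc. STOC 2012}, 351--358.

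\bibitem{EG} J.~S. Ellenberg and D.~Gijswijt, On large subsets of $\F_q^n$ with no three-term arithmetic progression, \emph{Ann. of Math.} 185 (2017), 339--343.

\bibitem{EKOO} T.~Etzion, S.~Kurz, K.~Otal, and F.~\"Ozbudak, Subspace packings -- constructions and bounds, arXiv:1909.06081.

\bibitem{EW} T.~Etzion and A.~Wachter-Zeh, Vector network coding based on subspace codes outperforms scalar linear network coding, \emph{IEEE Trans. Inform. Theory} 64 (2018), 2460--2473.

\bibitem{EZ} T.~Etzion and H.~Zhang, Grassmannian codes with new distance measures for network coding, \emph{IEEE Trans. Inform. Theory} 65 (2019), 4131--4142.

\bibitem{Gab} E.~M. Gabidulin, Theory of codes with maximum rank distance, \emph{Probl. Inf. Transm.} 21 (1985), 1--12.

\bibitem{GXYZ} Z.~Guo, C.~Xing, C.~Yuan, and Z.~Zhang, Random Gabidulin codes achieve list decoding capacity in the rank metric, \emph{Proc. FOCS 2024}.

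\bibitem{GW} V.~Guruswami and C.~Wang, Explicit rank-metric codes list-decodable with optimal redundancy, arXiv:1311.7084.

\bibitem{KK} R.~K\"otter and F.~R. Kschischang, Coding for errors and erasures in random network coding, \emph{IEEE Trans. Inform. Theory} 54 (2008), 3579--3591.

\bibitem{LWPWS} H.~Liu, H.~Wei, S.~Puchinger, A.~Wachter-Zeh, and M.~Schwartz, On the gap between scalar and vector solutions of generalized combination networks, \emph{IEEE Trans. Inform. Theory} 67 (2021), 5580--5591.

\bibitem{LO} P.~Loidreau and R.~Overbeck, Decoding rank errors beyond the error-correction capability, \emph{Proc. ACCT 2006}.

\bibitem{QWXG} B.~Qian, X.~Wang, C.~Xie, and G.~Ge, Covering Grassmannian codes: bounds and constructions, arXiv:2207.09277.

\bibitem{ZF} Q.~Zhou and F.-W. Fu, On the minimum field size of network MDS codes for generalized combination networks, arXiv:2608.03209.

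\end{thebibliography}

\end{document}
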